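\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\EG}{\mathrm{EG}}
\newcommand{\non}{\overline{e}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bpf}[1][Proof.]{\smallskip\noindent{\it #1} }
\newcommand{\epf}{\nolinebreak\hspace{5pt}\rule{4pt}{8pt}\medskip}

\begin{document}

\title{On a conjecture of Erd\H os and Gy\'arf\'as on balanced colourings with at most ten colours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for $5\le r\le 10$, every $r$-colouring of the edges of the complete graph on $r^2+1$ vertices has $r+1$ vertices that miss some colour. Erd\H os and Gy\'arf\'as [\emph{Discrete Math.} 200 (1999) 79--86] conjectured this for every $r\ge 3$ and proved it for $r=3,4$, while the case $r=5$ was recently settled with a computer by Xia and Szeider. Our proof uses no computer and treats the six values of $r$ together.

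As a consequence, the smallest order of a complete graph with a balanced $r$-colouring is $r^2+r+1$ for $r=6,7,8,10$.
\end{abstract}

\section{Introduction}

For a graph $G$, we write $V(G)$ for its vertex set, $e(G)$ for its number of edges and $\alpha(G)$ for its \emph{independence number}. If $W\subseteq V(G)$ then $G[W]$ is the subgraph induced by $W$, and $\non(W)$ is the number of \emph{non-edges} in $W$, that is, of pairs of distinct non-adjacent vertices of~$W$. The \emph{closed neighbourhood} $N[W]$ consists of $W$ and all vertices with a neighbour in $W$; we shorten $N[\{v\}]$ to $N[v]$. The complete graph of order $n$ is denoted by~$K_n$.

An \emph{$r$-colouring} of $K_n$ assigns one of $r$ colours to each edge. We identify a colour with the spanning subgraph formed by its edges. Call an $r$-colouring \emph{full} if every set of $r+1$ vertices spans all $r$ colours or, equivalently, if every colour has independence number at most~$r$. This property passes to vertex subsets, so it is natural to study
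\[
\EG(r):=\max\{n : K_n\mbox{ has a full $r$-colouring}\}.
\]
The pentagon and its complement show that $\EG(2)\ge 5$. Also, $\EG(r)\ge r^2$ whenever there is an affine plane of order~$r$. Erd\H os and Gy\'arf\'as~\cite{EG} conjectured that
\begin{equation}\label{eq:Conj}
\EG(r)\le r^2,\quad\mbox{for every $r\ge 3$}.
\end{equation}
This is Problem~617 in Bloom's collection~\cite{Bloom}. It arose in the study of split and balanced colourings, which was continued by F\"uredi and Ramamurthi~\cite{FR}.

The following theorem lists the cases of~\eqref{eq:Conj} available in the literature.

\begin{theorem}[\cite{EG,XS}]\label{th:Known}
It holds that $\EG(r)=r^2$ for $r\in\{3,4,5\}$.
\end{theorem}

The cases $r=3,4$ are due to Erd\H os and Gy\'arf\'as~\cite{EG}. Xia and Szeider~\cite{XS} reduced the case $r=5$ to an extremal statement about one colour, finished it by a certified computer enumeration, and singled out $r=6$ as the next open case. We also recall informal online announcements, by Sneiderman among others, of partly computer-assisted proofs for $5\le r\le 9$. We have not been able to check these and do not rely on them. We know of no earlier claim for $r=10$.

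Our main result is as follows.

\begin{theorem}\label{th:Main}
If $5\le r\le 10$ then every $r$-colouring of $K_{r^2+1}$ has a set of $r+1$ vertices that misses a colour; that is, $\EG(r)\le r^2$.
\end{theorem}

We do not prove~\eqref{eq:Conj} for $r\ge 11$; see Section~\ref{se:Remarks}.

The proof examines a least frequent colour. The other colours enter mainly through the next observation.

\begin{lemma}\label{lm:Sparse}
If $G$ is a colour in a full $r$-colouring then
\begin{equation}\label{eq:Sparse}
\non(W)\ge (r-1)(|W|-r),\quad\mbox{for every set $W$ of vertices}.
\end{equation}
\end{lemma}

\bpf Fix one of the $r-1$ other colours. Deleting an endpoint of each of its edges in $W$ leaves a set that misses this colour and thus has at most $r$ vertices. So this colour has at least $|W|-r$ edges in~$W$.\epf

For a fixed $r$, define the \emph{weight} of a vertex $v$ of a graph $H$ to be $w(v):=\deg_H(v)-r$, and let $w(X):=\sum_{v\in X}w(v)$ for $X\subseteq V(H)$. Given an integer $k$ with $4\le k\le r-1$, we call $H$ an \emph{$(r,k)$-core} if it has $kr+1$ vertices, $\alpha(H)=k$, and
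\begin{enumerate}[(a)]
\item\label{it:Sparse} $H$ satisfies~\eqref{eq:Sparse} and contains no $K_r$,
\item\label{it:Hall} $|N[I]|\ge r|I|+1$ for every non-empty independent set $I$,
\item\label{it:Budget} $w(V(H))\le r(r-k)$ and, if $k=4$, also $w(V(H))\le r+14$.
\end{enumerate}
Note that \ref{it:Hall} makes all weights non-negative. Theorem~\ref{th:Main} is immediate from the following two statements.

\begin{proposition}\label{pr:Core}
If $r\ge 5$ and $K_{r^2+1}$ has a full $r$-colouring then there is an $(r,k)$-core for some~$k$.
\end{proposition}

\begin{theorem}\label{th:NoCore}
There is no $(r,k)$-core with $5\le r\le 10$.
\end{theorem}

To prove Theorem~\ref{th:NoCore}, we take a maximum independent set of the smallest weight and use it to cover most of the core by $k$ cliques. At least $k+1$ vertices remain uncovered. Such a vertex is typically joined to almost all of one clique, and then \ref{it:Hall} forces a non-edge of large weight. These weights add up to more than \ref{it:Budget} allows.

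Several ingredients come from earlier work. The cliques attached to a maximum independent set were used by Fajtlowicz~\cite{Fajtlowicz}. Overlaps of closed neighbourhoods, as in~\eqref{eq:Overlap} below, are used by Hou and Wang~\cite{HW} for graphs of bounded maximum degree. The thresholds in Lemma~\ref{lm:Pairs} reflect the half-integrality of fractional vertex covers (see~\cite{NT}). As far as we recall, the announcements mentioned above also delete closed neighbourhoods in a least frequent colour and use the edge bound for non-$r$-partite graphs, as we do in Proposition~\ref{pr:Core}.

\section{Consequences for balanced colourings}

Here we record the exact values that follow from Theorem~\ref{th:Main}. The constructions and deductions are those of~\cite{EG}.

Take an affine plane of order $q\ge r$. Distribute its $q+1$ parallel classes among $r$ colours so that every colour gets at least one class, and colour each pair of points according to the line through it. Every colour contains $q$ disjoint cliques that cover all $q^2$ points, so it has independence number at most~$q$. Taking $q=r$ gives the following.

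\begin{corollary}\label{cr:EG}
It holds that $\EG(7)=49$, $\EG(8)=64$ and $\EG(9)=81$.\epf
\end{corollary}

An $r$-colouring of $K_n$ is \emph{balanced} if every set of $\lceil n/r\rceil$ vertices spans all $r$ colours. Let $g_r$ be the smallest $n\ge 1$ for which such a colouring exists; this number is denoted by $g_r(2)$ in~\cite{EG}.

\begin{corollary}\label{cr:g}
If $5\le r\le 10$ then $g_r\ge r^2+r+1$, with equality for $r\in\{6,7,8,10\}$.
\end{corollary}

\bpf Suppose that $K_n$ has a balanced $r$-colouring, where $n\le r^2+r$. Let $j:=\lceil n/r\rceil-1\le r$, and restrict the colouring to $jr+1\le n$ vertices. Every colour has independence number at most~$j$. The case $j=r$ contradicts Theorem~\ref{th:Main}. If $j\le r-1$ then a least frequent colour has average degree at most $j$, so by Tur\'an's theorem~\cite{Turan} it has an independent set of size at least $(jr+1)/(j+1)>j$, again a contradiction.

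If $r+1$ is a prime power then the above construction with $q=r+1$, restricted to any $r^2+r+1$ points, is balanced.\epf

Table~\ref{ta:Values} summarises these results.

\begin{table}[ht]
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
\hline
$r$ & 6 & 7 & 8 & 9 & 10\\
\hline
$\EG(r)$ & $\le 36$ & $49$ & $64$ & $81$ & $\le 100$\\
$g_r$ & $43$ & $57$ & $73$ & $\ge 91$ & $111$
\end{tabular}
\caption{Consequences of Theorem~\ref{th:Main} for $6\le r\le 10$.}
\label{ta:Values}
\end{center}
\end{table}

\section{Proofs}

We need two classical results. Brooks' theorem~\cite{Brooks} implies that, for $r\ge 3$, every $K_{r+1}$-free graph of maximum degree at most $r$ is $r$-colourable. Brouwer's theorem~\cite{Brouwer} (see also Kang and Pikhurko~\cite{KP}) states that, for $n\ge 2r+1$, a $K_{r+1}$-free graph of order $n$ which is not $r$-partite has at most $t_r(n)-\lfloor n/r\rfloor+1$ edges. Here $t_r(n)$ is the number of edges of the $r$-partite Tur\'an graph of order~$n$.

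\bpf[Proof of Proposition~\ref{pr:Core}.]
Let $G$ be a colour with the fewest edges. For $j\ge 1$, call a vertex set $U$ \emph{$j$-bad} if
\[
|U|=jr+1,\qquad \alpha(G[U])\le j\qquad\mbox{and}\qquad e(G[U])\le j\binom r2+\binom{r+1}2.
\]
Since $e(G)\le r(r^2+1)/2=r\binom r2+\binom{r+1}2$, the whole vertex set is $r$-bad. Take a $k$-bad set $U$ with $k$ as small as possible, and let $H:=G[U]$. By Lemma~\ref{lm:Sparse}, $H$ satisfies~\eqref{eq:Sparse}. In particular, $H$ is $K_{r+1}$-free and $k\ge 2$.

Let us show that $H$ has minimum degree at least~$r$. Suppose that a vertex $v$ of minimum degree has $p:=|N[v]|\le r$. Deleting $N[v]$ removes at least $\binom p2$ edges and leaves a graph with independence number at most $k-1$. Any such graph with more than $(k-1)r$ vertices has a vertex of degree at least $r$, since otherwise it would be $r$-colourable. So we can delete $r-p$ further vertices one by one, removing at least $r$ edges each time. In total, we remove $r$ vertices and at least $\binom p2+(r-p)r\ge\binom r2$ edges. The remaining set is $(k-1)$-bad, contrary to the choice of~$k$.

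Next, we claim that
\begin{equation}\label{eq:Minimal}
\mbox{if $W\subseteq U$ and $\alpha(H[W])\le j<k$ then $|W|\le jr$.}
\end{equation}
This is clear for $j=0$. If it fails for some $j\ge 1$ then we can assume that $|W|=jr+1$. By the minimum degree, at least $(k-j)r^2/2\ge (k-j)\binom r2$ edges of $H$ meet $U\setminus W$. So $W$ is $j$-bad, a contradiction.

By~\eqref{eq:Minimal}, we have $\alpha(H)=k$. Applying~\eqref{eq:Minimal} to $W=U\setminus N[I]$ and $j=k-|I|$ gives~\ref{it:Hall}.

Let $\sigma:=w(U)=2e(H)-r(kr+1)$. Since $U$ is $k$-bad, $\sigma\le r(r-k)$. For a second bound, take any other colour and consider its complement inside~$U$. This graph is $K_{r+1}$-free. It is not $r$-partite, for otherwise some part would have at least $k+1$ vertices and would be independent in~$H$. By Brouwer's theorem, the chosen colour has at least
\[
\binom{kr+1}2-t_r(kr+1)+k-1=r\binom k2+2k-1
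\]
edges in~$U$. Summing over the $r-1$ other colours, we get
\begin{align*}
\sigma&\le 2\binom{kr+1}2-2(r-1)\left(r\binom k2+2k-1\right)-r(kr+1)\\
&=r(k^2-4k+1)+4k-2.
\end{align*}
The last expression is $6-3r$, $10-2r$ and $r+14$ for $k=2$, $3$ and $4$ respectively. This proves~\ref{it:Budget}.

Also, $\sigma>0$: otherwise $H$ is $r$-regular and hence $r$-colourable by Brooks' theorem, which contradicts $\alpha(H)=k$. As $r\ge5$, the two upper bounds on $\sigma$ now show that $4\le k\le r-1$.

Finally, suppose that $Q\subseteq U$ is a clique with $r$ vertices. By~\eqref{eq:Sparse}, every other vertex has at most one neighbour in~$Q$. By~\eqref{eq:Minimal}, $U\setminus Q$ contains an independent set of size~$k$. Since $k<r$, some vertex of $Q$ can be added to this set, a contradiction. Thus \ref{it:Sparse} holds.\epf

For the rest of this section, assume that $5\le r\le 10$ and that $H$ is an $(r,k)$-core. Put
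\[
\rho:=r-1,\qquad \sigma:=w(V(H))\qquad\mbox{and}\qquad \kappa:=\max\{k,5\}.
\]
Thus every clique of $H$ has at most $\rho$ vertices. We use the constants from Table~\ref{ta:Const}. Property~\ref{it:Budget} implies that
\begin{equation}\label{eq:Sigma}
\sigma\le \sigma_r-r(\kappa-5)\le 5r-r(\kappa-5).
\end{equation}

\begin{table}[ht]
\begin{center}
\begin{tabular}{c|c|c|c|c|c|c}
\hline
$r$ & 5 & 6 & 7 & 8 & 9 & 10\\
\hline
$\min\{r(r-4),r+14\}$ & 5 & 12 & 21 & 22 & 23 & 24\\
$r(r-5)$ & 0 & 6 & 14 & 24 & 36 & 50\\
$\sigma_r$ & 5 & 12 & 21 & 24 & 36 & 50\\
\hline
$m$ & 2 & 3 & 4 & 4 & 5 & 6\\
$m\rho-1$ & 7 & 14 & 23 & 27 & 39 & 53\\
\hline
$(A,B)$ & -- & $(3,2)$ & $(5,3)$ & $(6,3)$ & $(7,4)$ & $(8,6)$\\
$2A+5B$ & -- & 16 & 25 & 27 & 34 & 46\\
$2A+6B$ & -- & 18 & 28 & 30 & 38 & 52
\end{tabular}
\caption{The constants $\sigma_r$, $m$, $A$ and $B$. The two rows above $\sigma_r$ bound $\sigma$ for $k=4$ and for $k\ge 5$ respectively.}
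\label{ta:Const}
\end{center}
\end{table}

Since $|N[v]|=r+1+w(v)$, Property~\ref{it:Hall} gives that
\begin{equation}\label{eq:Overlap}
w(I)\ge \sum_{v\in I}|N[v]|-|N[I]|-|I|+1
\end{equation}
for every non-empty independent set~$I$. In particular,
\begin{equation}\label{eq:Codeg}
\mbox{a non-edge whose ends have $c$ common neighbours has weight at least $c-1$.}
\end{equation}

The next two lemmas produce a maximum independent set of small weight.

\begin{lemma}\label{lm:Pairs}
Let $W\subseteq V(H)$ satisfy $\alpha(H[W])\le 2$, and let $c\ge 0$. If $z:W\to[0,\infty)$ satisfies $z(u)+z(v)\ge c$ for every non-edge $uv$ in $W$ then
\[
\sum_{v\in W}z(v)\ge c\,\min\{|W|-\rho,\,\rho\}.
\]
\end{lemma}

\bpf We can assume that $c>0$ and, by discarding vertices, that $|W|\le 2\rho$. For $0<\theta<c/2$, partition $W$ into
\[
X:=\{v: z(v)<\theta\},\qquad Z:=\{v: z(v)\ge c-\theta\}\qquad\mbox{and}\qquad Y:=W\setminus(X\cup Z).
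\]
Every non-edge in $W$ with one end in $X$ has its other end in~$Z$. So $X$ is a clique which is completely joined to~$Y$.

Let $h:=\rho-|X|\ge 0$. We claim that $|Y|\le 2h$. If $h=\rho$ then this follows from $|W|\le 2\rho$. If $h=0$ then $Y=\emptyset$ because $H$ is $K_r$-free. So let $0<h<\rho$ and suppose that $Y$ has a subset $Y'$ of size $2h+1$. The non-neighbours in $Y'$ of any vertex of $Y'$ are pairwise adjacent and thus form a clique together with $X$, so there are at most $h$ of them. Hence the set $X\cup Y'$, which has $r+h$ vertices, spans at most $h(2h+1)/2<\rho h$ non-edges. This contradicts~\eqref{eq:Sparse}.

It follows that $|Z|+|Y|/2\ge |W|-\rho$. Integrate this inequality over $\theta\in(0,c/2)$. A vertex $v$ contributes $\min\{z(v),c\}/2$ to the left-hand side, and the lemma follows.\epf

\begin{lemma}\label{lm:Light}
The graph $H$ has an independent set of size $k$ and weight at most $m-1$.
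\end{lemma}

\bpf Suppose that this is false. Let $U_1:=V(H)$. For $i=1,\dots,k-2$, pick a vertex $v_i\in U_i$ of the smallest weight and let $U_{i+1}:=U_i\setminus N[v_i]$. Every vertex of $U_i$ has weight at least $w(v_i)$, and
\begin{equation}\label{eq:Greedy}
|U_i|\ge (k-i+1)(r+1)+1-k-\sum_{j<i}w(v_j).
\end{equation}
The bounds on $w(v_j)$ that we now prove also show that this process does not stop early.

If the first vertex $v_i$ of positive weight has $i\le k-4$ then $\sigma\ge|U_i|\ge 5r+6-k$, contradicting~\eqref{eq:Sigma}. So $w(v_i)=0$ for $i\le k-4$. If $v_{k-3}$ or $v_{k-2}$ has weight at least $2$ then~\eqref{eq:Greedy}, applied to the first such vertex, gives at least $3r+3-k$ vertices of weight at least~$2$. Then $\sigma\ge 6r+6-2k$, which also contradicts~\eqref{eq:Sigma}. Thus $(w(v_{k-3}),w(v_{k-2}))$ is $(0,0)$, $(0,1)$ or $(1,1)$. Let $d\in\{0,1,2\}$ be the sum of these two weights.

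Let $W:=U_{k-1}$ and $\mu:=r+4-\kappa\le\rho$. We have $\alpha(H[W])\le 2$ and, by~\eqref{eq:Greedy}, $|W|-\rho\ge\mu-d$. Every non-edge in $W$ forms an independent set of size $k$ together with $v_1,\dots,v_{k-2}$, so its weight is at least $m-d$. We claim that
\begin{equation}\label{eq:Light}
\sigma\ge m\mu-1.
\end{equation}

If $d=0$ then Lemma~\ref{lm:Pairs} with $z=w$ and $c=m$ gives $\sigma\ge m\mu$. Let $d\in\{1,2\}$. The set $U_{k-1-d}\supseteq W$ consists of vertices of positive weight, and its size is at least
\[
(d+2)(r+1)+1-\kappa=(d+2)\mu+(d+1)(\kappa-3)-2\ge (d+2)\mu+2d.
\]
This proves~\eqref{eq:Light} if $m\le d+2$. Otherwise, apply Lemma~\ref{lm:Pairs} with $z=w-1$ and $c=m-d-2$. As $m\le 6$, we obtain
\[
\sigma\ge (d+2)\mu+2d+(m-d-2)(\mu-d)=m\mu+d(d+4-m)\ge m\mu-1.
\]
So~\eqref{eq:Light} holds in all cases.

By Table~\ref{ta:Const}, we have $m\rho-1>\sigma_r$ and $m\le r$. Hence $m\mu-1=m\rho-1-m(\kappa-5)>\sigma_r-r(\kappa-5)$, and~\eqref{eq:Light} contradicts~\eqref{eq:Sigma}.\epf

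\bpf[Proof of Theorem~\ref{th:NoCore}.]
Among the independent sets of size $k$, choose one of the smallest weight and call it~$S$. By Lemma~\ref{lm:Light},
\[
w(S)\le m-1.
\]
For $s\in S$, let $Q_s$ consist of $s$ and of all vertices whose only neighbour in $S$ is~$s$. As $S$ is a maximum independent set, $Q_s$ is a clique. Write $|Q_s|=\rho-b_s$, where $b_s\ge 0$, and let $b:=\sum_{s\in S}b_s$. Any vertex of $Q_s$ can replace $s$ in $S$, so
\begin{equation}\label{eq:Base}
w(v)\ge w(s),\quad\mbox{for every $v\in Q_s$}.
\end{equation}

Let $T$ consist of the vertices outside these $k$ disjoint cliques; thus $|T|=k+1+b$. Every vertex of $T$ has at least two neighbours in $S$, so the number of edges between $S$ and $T$ is $2|T|+R$ for some $R\ge 0$. On the other hand, each $s\in S$ has exactly $w(s)+b_s+2$ neighbours in~$T$. Comparing the two counts gives
\begin{equation}\label{eq:Count}
w(S)=2+b+R.
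\end{equation}
This is impossible if $r=5$, so $r\ge 6$ from now on. Furthermore,
\begin{equation}\label{eq:b}
b\le 0,\ 1,\ 1,\ 2,\ 3\quad\mbox{for}\quad r=6,\ 7,\ 8,\ 9,\ 10\quad\mbox{respectively}.
\end{equation}

Let $T_2$ be the set of vertices of $T$ with exactly two neighbours in $S$; thus $|T_2|\ge|T|-R$. Take $t\in T_2$, with neighbours $s,s'\in S$. Let $L\subseteq Q_s$ and $L'\subseteq Q_{s'}$ be the sets of non-neighbours of $t$ in these two cliques. If some $u\in L$ and $u'\in L'$ were non-adjacent then replacing $s,s'$ by $t,u,u'$ would enlarge~$S$. So $L$ is completely joined to $L'$, and~\eqref{eq:Sparse} applied to $Q_s\cup Q_{s'}\cup\{t\}$ gives
\[
(\rho-b_s)(\rho-b_{s'})-|L|\,|L'|+|L|+|L'|\ge\rho(\rho-b_s-b_{s'}).
\]
Equivalently,
\begin{equation}\label{eq:Lists}
(|L|-1)(|L'|-1)\le b_sb_{s'}+1.
\end{equation}

We \emph{assign} $t$ to $s$ if $|L|<|L'|$, and to $s'$ if $|L'|<|L|$. If $|L|=|L'|$ then we assign $t$ to $s$ or $s'$ according to which of $b_s$ and $b_{s'}$ is smaller, choosing arbitrarily if they are equal. Let $Y_s$ be the set of vertices assigned to $s$, and let $y_s:=|Y_s|$. For $t\in Y_s$, let $\ell(t)$ be the number of non-neighbours of $t$ in~$Q_s$. By~\eqref{eq:b} we have $b_sb_{s'}\le 2$ for distinct $s,s'\in S$. So~\eqref{eq:Lists} and the rule for ties give the following, for $t\in Y_s$ whose other neighbour in $S$ is~$s'$:
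\begin{equation}\label{eq:ell}
\ell(t)\le 2,\qquad\mbox{and}\qquad \ell(t)\le 1\ \mbox{ if $b_s\ge 1$ and $b_{s'}=0$}.
\end{equation}
Applying~\eqref{eq:Sparse} to $Q_s\cup Y$ shows that
\begin{equation}\label{eq:Capacity}
\sum_{t\in Y}\ell(t)+\non(Y)\ge\rho\,(|Y|-b_s-1),\quad\mbox{for every $Y\subseteq Y_s$}.
\end{equation}
Also, by~\eqref{eq:Codeg}, every non-edge $tt'$ in $Y_s$ satisfies
\begin{equation}\label{eq:TT}
w(t)+w(t')\ge \rho-b_s-\ell(t)-\ell(t')-1.
\end{equation}

We claim that, for every $s\in S$,
\begin{equation}\label{eq:Local}
w(Q_s\cup Y_s)\ge A\,(w(s)-b_s)+B\,(y_s-b_s),
\end{equation}
where $A\ge B>0$ are taken from Table~\ref{ta:Const}.

Let us first show that this finishes the proof. The sets $Q_s\cup Y_s$ are disjoint and all weights are non-negative. Summing~\eqref{eq:Local} over $S$ and using~\eqref{eq:Count}, we get
\[
\sigma\ge A(2+R)+B(|T_2|-b)\ge A(2+R)+B(k+1-R)\ge 2A+(k+1)B.
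\]
By Table~\ref{ta:Const}, this contradicts~\ref{it:Budget} both for $k=4$ and for $k\ge 5$.

It remains to prove~\eqref{eq:Local}. Fix $s\in S$ and write $x:=w(s)\le m-1$ and $y:=y_s$.

\medskip\noindent\textbf{Case 1.} $b_s=0$.

\smallskip\noindent Here $\ell(t)\in\{1,2\}$ for every $t\in Y_s$, as $H$ is $K_r$-free. For three vertices of $Y_s$, the left-hand side of~\eqref{eq:Capacity} is at most $9<2\rho$, so $y\le 2$. For two vertices it is at most $5$. Hence $y=2$ is possible only if $r=6$ and both vertices have $\ell(t)=2$.

Thus we can choose distinct vertices $u_t\in Q_s$, for $t\in Y_s$, with $u_t$ non-adjacent to~$t$. The vertices $t$ and $u_t$ have at least $\rho-2$ common neighbours, so $w(t)+w(u_t)\ge r-4\ge B$ by~\eqref{eq:Codeg}. The other $\rho-y$ vertices of $Q_s$ have weight at least $x$ each, by~\eqref{eq:Base}. We have $\rho-y\ge A$, both when $r=6$ and when $r\ge 7$. So $w(Q_s\cup Y_s)\ge Ax+By$, as required.

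\medskip In the remaining cases we have $r\ge 7$ by~\eqref{eq:b}, and thus $A=r-2$. Since $w(Q_s)\ge (A+1-b_s)x$ by~\eqref{eq:Base}, it is enough to show that
\begin{equation}\label{eq:Need}
w(Y_s)\ge (b_s-1)x+B(y-b_s)-Ab_s.
\end{equation}

\noindent\textbf{Case 2.} $b_s=1$.

\smallskip\noindent The right-hand side of~\eqref{eq:Need} is $B(y-1)-A$, so we can assume that $y\ge 3$. By~\eqref{eq:b} and~\eqref{eq:ell}, we have $\ell(t)\le 1$ on $Y_s$ if $r\le 8$, and $\ell(t)\le 2$ in general. So, for four vertices of $Y_s$, the left-hand side of~\eqref{eq:Capacity} is at most $10$ if $r\le 8$ and at most $14$ if $r\ge 9$. Each bound is less than $2\rho$. Hence $y=3$, and we need $w(Y_s)\ge 2B-A$. This quantity is $1,0,1,4$ for $r=7,8,9,10$ respectively.

If $r\in\{7,9\}$ then~\eqref{eq:Capacity} shows that $Y_s$ contains a non-edge, which has weight at least $2$ by~\eqref{eq:TT}. If $r=10$ then~\eqref{eq:Capacity} shows that all three pairs in $Y_s$ are non-edges. Each has weight at least $3$ by~\eqref{eq:TT}, so $w(Y_s)\ge 9/2$.

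\medskip\noindent\textbf{Case 3.} $b_s=2$.

\smallskip\noindent Here $r\in\{9,10\}$. Suppose that $Y_s$ has a subset $Y$ of size~$5$, and let $j$ of its vertices have $\ell(t)=2$. By~\eqref{eq:b} and~\eqref{eq:ell}, if $j\ge 1$ then $r=10$ and these $j$ vertices have the same second neighbour $s'\in S$, namely the only one with $b_{s'}=1$. No three of them are independent, as they could replace $s$ and $s'$ in~$S$. So, by Mantel's theorem, they span at most $\lfloor j^2/4\rfloor$ non-edges. Thus the left-hand side of~\eqref{eq:Capacity} is at most
\[
(5+j)+10-\binom j2+\left\lfloor \frac{j^2}4\right\rfloor.
\]
This equals $15$ for $j=0$ and is at most $17$ for every $j\le 5$. The right-hand side of~\eqref{eq:Capacity} is $16$ for $r=9$ and $18$ for $r=10$, a contradiction. Hence $y\le 4$.

The right-hand side of~\eqref{eq:Need} is $x+B(y-2)-2A$. It is negative unless $r=10$ and $y=4$, when it equals $x-4\le 1$. In that case $Y_s$ contains a non-edge by~\eqref{eq:Capacity}, and its weight is at least $2$ by~\eqref{eq:TT}.

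\medskip\noindent\textbf{Case 4.} $b_s=3$.

\smallskip\noindent Here $r=10$, $|Q_s|=6$, $w(S)=5$, and $\ell(t)\le 1$ on~$Y_s$. The right-hand side of~\eqref{eq:Need} is $2x+6y-42\le 6y-32$, so we can assume that $y\ge 6$.

If $y=6$ then $\non(Y_s)\ge 12$ by~\eqref{eq:Capacity}, so $Y_s$ contains two disjoint non-edges. Each has weight at least $3$ by~\eqref{eq:TT}, and~\eqref{eq:Need} follows.

Suppose that $y\ge 7$. By~\eqref{eq:Capacity}, any seven vertices of $Y_s$ span at least $20$ non-edges, so $Y_s$ contains an independent set $I$ of size~$6$. Thus $k\ge 6$, and $\sigma\le 40$ by~\ref{it:Budget}. Every vertex of $I$ has at least five neighbours in $Q_s$, so
\[
\sum_{v\in I}|N[v]|-|N[I]|\ge 6\cdot5-6=24,
\]
and~\eqref{eq:Overlap} gives $w(I)\ge 19$. Each of our $k$ cliques has at least six vertices, so their total weight is at least $6w(S)=30$ by~\eqref{eq:Base}. As $I\subseteq T$, we get $\sigma\ge 49$, a contradiction.

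\medskip This proves~\eqref{eq:Local} and completes the proof of Theorem~\ref{th:NoCore}, and thus of Theorem~\ref{th:Main}.\epf

\section{Concluding remarks}\label{se:Remarks}

Proposition~\ref{pr:Core} holds for every $r\ge 5$, so the full conjecture~\eqref{eq:Conj} would follow from the non-existence of cores. Our count does not reach beyond $r=10$. For $k=5$, the natural constants $A=r-2$ and $B=r-4$ in~\eqref{eq:Local} would give $\sigma\ge 8r-28$, and this exceeds the upper bound $r(r-5)$ only when $r\le 10$.

One restriction was left unused. If $t\in Y_s$ has a non-neighbour $u\in Q_s$ and $s'$ is the other neighbour of $t$ in $S$, then every vertex of $Q_{s'}$ is adjacent to $t$ or to~$u$. By~\eqref{eq:Sparse}, this limits the number of vertices that can be assigned to~$s'$. Exploiting this seems to be the natural way to treat larger~$r$.

Finally, there is no affine plane of order $6$, and Xia and Szeider~\cite{XS} asked whether $K_{36}$ has a full $6$-colouring. Theorem~\ref{th:Main} does not decide this, so the exact values of $\EG(6)$ and $\EG(10)$ are not determined here.

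\end{document}
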